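\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\proofof}[1]{\medskip\noindent{\bf Proof of #1}\par\nopagebreak}

\title{Twist maps without conjugate points:\\
short proofs from the second variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The invariant Lagrangian subbundle of Bialy and MacKay, for sequences of
symplectic twist maps without conjugate points, is obtained from a single
infimum. Their rigidity theorem for Frenkel--Kontorova functionals is
proved independently of the subbundle, by the Cauchy--Schwarz inequality,
and for an arbitrary sequence of potentials.
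\end{abstract}

\section{Introduction and results}

This paper gives short proofs of the three main theorems of Bialy and
MacKay \cite{BM}. The first two provide a discrete version of L Green's
invariant subbundle \cite{G1}, together with inequalities for it. The
third is a rigidity theorem in the tradition of E Hopf \cite{H}.

In \cite{BM} the subbundle comes from matrix solutions of the Jacobi
equation. One derives a Riccati recursion, proves that its solutions are
positive and monotone in the initial time, passes to the limit, and checks
that the limit is non-degenerate. Arnaud's variant \cite[\S2.3]{Ar} also
rests on the recursion and on monotonicity, and Bialy and Tsodikovich
\cite{BT} again go through matrix Jacobi fields. Rigidity is deduced in
\cite{BM} by integrating an inequality for the subbundle and examining the
case of equality, with separate arguments for periodic and for finitely
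supported sequences of potentials.

Of all this we keep only the starting point, the positivity of the second
variation. The subbundle is then given by a formula, and its invariance
says that a non-negative function has vanishing gradient at its zeros. No
matrix recursion or convergence argument is needed. Rigidity follows by
testing the second variation on two explicit vectors.

The tools are borrowed. Infima of a quadratic cost over a half-line, and
Bellman's principle for them, are standard in control theory; see Willems
\cite{W}. Averaging the second variation over phase space is the method of
the Berger--Green inequality \cite{G2}. Our test vectors are close to the
trial functions of Damanik, Hundertmark, Killip and Simon \cite{DHKS} for
discrete Schr\"odinger operators.

The setting is that of \cite{BM}. We are given $C^2$ functions $S_n(q,Q)$
on $\R^d\times\R^d$, $n\in\Z$, each satisfying, for some $K>0$,
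\begin{align}
S_n(q+m,Q+m)&=S_n(q,Q), && m\in\Z^d, \label{per}\\
\la\partial_{12}S_n(q,Q)\,v,v\ra&\le -K|v|^2, && v\in\R^d. \label{twist}
\end{align}
The indices $1$ and $2$ refer to differentiation in $q$ and $Q$. A sequence
$\{q_n\}$ in $\R^d$ is an {\em extremal} of the formal sum
$F=\sum_n S_n(q_n,q_{n+1})$ if
\begin{equation}
\partial_2S_{n-1}(q_{n-1},q_n)+\partial_1S_n(q_n,q_{n+1})=0
\quad\mbox{for all } n. \label{ext}
\end{equation}
The relations $p=-\partial_1S_n(q,Q)$, $P=\partial_2S_n(q,Q)$ define a
symplectic diffeomorphism $T_n:(p,q)\mapsto(P,Q)$ of $\R^{2d}$, which
descends to $T^*\T^d$. The extremals are the $q$-components of the orbits
$x_{n+1}=T_nx_n$. So they form a continuous family parametrized by
$x_0\in\R^{2d}$, and every finite segment solving (\ref{ext}) extends to an
extremal. The derivative $(T_n)_*$ sends $(\delta p,\delta q)$ to
$(\delta P,\delta Q)$ exactly when
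\begin{equation}
\delta p=-\partial_{11}S_n\,\delta q-\partial_{12}S_n\,\delta Q,\qquad
\delta P=\partial_{21}S_n\,\delta q+\partial_{22}S_n\,\delta Q. \label{lin}
\end{equation}
Along an extremal, derivatives of $S_n$ are always taken at
$(q_n,q_{n+1})$. A {\em Jacobi field} is a solution of the linearization of
(\ref{ext}),
\begin{equation}
b_{n-1}^T\xi_{n-1}+a_n\xi_n+b_n\xi_{n+1}=0, \label{jac}
\end{equation}
where $a_n=\partial_{11}S_n+\partial_{22}S_{n-1}$ and
$b_n=\partial_{12}S_n$.

\medskip
\noindent{\em Definition} (\cite{B1,BM}). The points $q_M$ and $q_N$ of an
extremal, $M\ne N$, are {\em conjugate} if $\xi_M=\xi_N=0$ for some
non-zero Jacobi field $\xi$.

\medskip
\noindent{\em Example.} A {\em Frenkel--Kontorova functional} is given by
$S_n=\frac12|Q-q|^2+V_n(q)$, with $C^2$ potentials $V_n$ on $\T^d$. Here
$T_n$ is the shear $(p,q)\mapsto(p+\nabla V_n(q),q)$ followed by the shear
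$(p,q)\mapsto(p,q+p)$. Both act on the torus $\T^{2d}$ and preserve its
Lebesgue measure.

\medskip
Let $\cV(x)=\{\delta q=0\}$ be the vertical subspace at $x\in T^*\T^d$. The
Lagrangian subspaces transversal to it are the graphs
$\{\delta p=W\delta q\}$ of symmetric matrices $W$, and they inherit the
usual order of such matrices.

\begin{theorem}\label{T1}
Suppose that no extremal of $F$ has conjugate points. Then there are
measurable fields $\cW_n$, $n\in\Z$, of Lagrangian subspaces on $T^*\T^d$
such that, for all $n$ and $x$,
\begin{enumerate}
\item $(T_n)_*\cW_n(x)=\cW_{n+1}(T_nx)$;
\item $\cW_n(x)$ is transversal to $\cV(x)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
The matrices $W_n(x)$ of the fields constructed in Theorem \ref{T1} satisfy
the following inequalities for all $n$ and $x$, the derivatives being taken
along the orbit with $x_n=x$.
\begin{enumerate}
\item $-\partial_{11}S_n\le W_n(x)\le\partial_{22}S_{n-1}$; equivalently,
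\[
(T_n^{-1})_*\cV(T_nx)\le\cW_n(x)\le(T_{n-1})_*\cV(T_{n-1}^{-1}x).
\]
\item $W_{n+1}(T_nx)-W_n(x)\le\partial_{11}S_n+\partial_{22}S_n
+\partial_{12}S_n+\partial_{21}S_n$. Equality holds if and only if
$\partial_{12}S_n=\partial_{21}S_n$ and
\begin{equation}
W_n(x)=-\partial_{11}S_n-\partial_{12}S_n,\qquad
W_{n+1}(T_nx)=\partial_{21}S_n+\partial_{22}S_n. \label{eq}
\end{equation}
\end{enumerate}
\end{theorem}

In \cite{BM} the next theorem assumes that $V_n$ is periodic in $n$, or is
constant for all but finitely many $n$. The proof below needs no such
assumption.

\begin{theorem}\label{T3}
Let $\{V_n\}$ be any sequence of $C^2$ potentials on $\T^d$. If no extremal
of the Frenkel--Kontorova functional has conjugate points, then every $V_n$
is constant.
\end{theorem}

Section 2 treats the second variation, and the theorems are proved in
section 3. The remarks of section 4 are not used in the proofs.

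\section{The second variation as a scalar product}

Let $E$ be the space of finitely supported sequences $\xi=\{\xi_k\}$ in
$\R^d$. Write $v\delta_n$ for the sequence equal to $v$ at $k=n$ and to
zero elsewhere. Along an extremal put
\[
h_k(u,v)=\la\partial_{11}S_k\,u,u\ra+2\la u,\partial_{12}S_k\,v\ra
+\la\partial_{22}S_k\,v,v\ra .
\]
The second variation of $F$ is the quadratic form
$I(\xi)=\sum_k h_k(\xi_k,\xi_{k+1})$ on $E$. Its bilinear form is
\begin{equation}
I(\xi,\eta)=\sum_k\la b_{k-1}^T\xi_{k-1}+a_k\xi_k+b_k\xi_{k+1},\eta_k\ra .
\label{bil}
\end{equation}
The first lemma and its argument are those of \cite{BM}, and the growth
estimate in the proof is from \cite{MMS}. We give both in full.

\begin{lemma}\label{L1}
Let $M<N$, and suppose that $q_M$ and $q_N$ are not conjugate on any
extremal. Then along every extremal $I$ is positive definite on the
sequences supported in $M<k<N$.
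\end{lemma}

\proofof{Lemma \ref{L1}}
Restrict $I$ to these sequences. By (\ref{bil}), an element of its kernel
solves (\ref{jac}) for $M<n<N$ and vanishes at $M$ and $N$. The $b_n$ are
invertible by (\ref{twist}), so this segment extends to a Jacobi field, and
hence is zero. Thus the form is non-degenerate on every extremal. The
family of extremals is connected, so the signature is the same on all of
them, and it suffices to find one on which the form is non-negative.

Put $u=Q-q$ and $g(s,t)=S_n(q+su,q+tu)$. By (\ref{per}), $|S_n|$ and
$|\partial_2S_n|$ are bounded on the diagonal by some $C$. Together with
(\ref{twist}) this gives
\begin{align*}
S_n(q,Q)&=g(0,0)+\int_0^1\partial_2g(t,t)\,dt
-\int_0^1\!\!\int_0^t\partial_{12}g(s,t)\,ds\,dt\\
&\ge -C-C|u|+\tfrac12K|u|^2 .
\end{align*}
Therefore $\sum_{n=M}^{N-1}S_n(q_n,q_{n+1})$ attains a minimum subject to
$q_M=q_N=0$. The minimizing segment extends to the required extremal.
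$\Box$

\medskip
Assume now that no extremal has conjugate points. By Lemma \ref{L1}, along
each extremal $I$ is a scalar product on $E$. For $v\in\R^d$ define
\begin{equation}
w_n(v)=\inf\Big\{\sum_{k<n}h_k(\xi_k,\xi_{k+1})\ :\
\xi\in E,\ \xi_n=v\Big\}. \label{def}
\end{equation}

\begin{lemma}\label{L2}
The function $w_n$ is a finite quadratic form, and
\[
-h_n(v,0)\le w_n(v)\le h_{n-1}(0,v).
\]
\end{lemma}

\proofof{Lemma \ref{L2}}
For the upper bound take $\xi=v\delta_n$. Next, in (\ref{def}) we may assume
that $\xi_k=0$ for $k>n$, and then the sum equals $I(\xi)-h_n(v,0)$. So
$w_n(v)+h_n(v,0)$ is the squared $I$-distance from $v\delta_n$ to the
subspace $E_n$ of sequences supported in $k<n$. This is the squared length
of the orthogonal projection of $v\delta_n$ onto $E_n^\perp$ in the
completion of $E$, which is a non-negative quadratic form in $v$. $\Box$

\section{Proofs of the theorems}

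\proofof{Theorem \ref{T1}}
Given $n$ and $x$, take the orbit with $x_n=x$. Let $W_n(x)$ be the
symmetric matrix of $w_n$ and let $\cW_n(x)$ be its graph. This subspace is
Lagrangian and transversal to $\cV(x)$. For fixed $v$, formula (\ref{def})
presents $\la W_n(x)v,v\ra$ as an infimum of continuous functions of $x$.
It is therefore upper semicontinuous, and by polarization $W_n$ is Borel
measurable.

Along the same orbit, $w_{n+1}$ has the matrix $W_{n+1}(T_nx)$. Fixing
$\xi_n=u$ first in the infimum which defines it, we get Bellman's identity
\[
w_{n+1}(v)=\inf_u\,\big(w_n(u)+h_n(u,v)\big).
\]
This infimum is attained, as it is for every quadratic polynomial on $\R^d$
which is bounded below. Thus
\begin{equation}
D(u,v):=w_n(u)+h_n(u,v)-w_{n+1}(v)\ge0, \label{D}
\end{equation}
and for each $v$ there is a $u$ with $D(u,v)=0$. At any zero of $D$ the
derivatives in $u$ and $v$ vanish:
\begin{equation}
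\begin{split}
W_n(x)\,u&=-\partial_{11}S_n\,u-\partial_{12}S_n\,v,\\
W_{n+1}(T_nx)\,v&=\partial_{21}S_n\,u+\partial_{22}S_n\,v.
\end{split} \label{grad}
\end{equation}
These are the equations (\ref{lin}): they say that $(T_n)_*$ sends
$(W_n(x)u,u)$ to $(W_{n+1}(T_nx)v,v)$. Hence
$\cW_{n+1}(T_nx)\subseteq(T_n)_*\cW_n(x)$, and both spaces have dimension
$d$. $\Box$

\proofof{Theorem \ref{T2}}
The matrix inequalities in part 1 are Lemma \ref{L2}. Setting $\delta Q=0$,
or $\delta q=0$, in (\ref{lin}) identifies the graphs of the two bounds
with the preimage and the image of the vertical.

The inequality in part 2 is $D(v,v)\ge0$. If it is an equality, then
(\ref{grad}) holds with $u=v$ for all $v$. This gives (\ref{eq}), and
$\partial_{12}S_n$ is then symmetric because $W_n(x)$ is. Conversely,
subtracting the two formulae (\ref{eq}) gives equality. $\Box$

\proofof{Theorem \ref{T3}}
We use only Lemma \ref{L1}. Fix $n$ and a unit vector $e$, and let
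$f_k=\la{\rm Hess}\,V_k\,e,e\ra$. Being a derivative of a periodic
function, each $f_k$ has mean zero on $\T^d$. For an integer $N\ge1$ take
\[
\eta=e\delta_n,\qquad \xi_k=c_ke,\qquad
c_k=\max\Big(0,\,1-\frac{|k-n|}{N}\Big).
\]
Here $h_k(u,v)=|v-u|^2+\la{\rm Hess}\,V_k(q_k)u,u\ra$, so along any extremal
\[
I(\eta)=2+f_n(q_n),\qquad I(\xi,\eta)=\frac2N+f_n(q_n),\qquad
I(\xi)=\frac2N+\sum_kc_k^2f_k(q_k).
\]
The Cauchy--Schwarz inequality for $I$ gives
\[
\Big(\frac2N+f_n(q_n)\Big)^2\le
(2+\max f_n)\Big(\frac2N+\sum_kc_k^2f_k(q_k)\Big).
\]
Integrate this over the initial point $x_0\in\T^{2d}$. The maps $T_k$
preserve Lebesgue measure, so every $q_k$ is uniformly distributed on
$\T^d$, and every $f_k(q_k)$ has integral zero. What remains is
\begin{equation}
\frac4{N^2}+\int_{\T^d}f_n^2\,dq\le\frac{2\,(2+\max f_n)}{N}. \label{bound}
\end{equation}
Letting $N\to\infty$ we find $f_n\equiv0$. Since $e$ was arbitrary, $V_n$
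is affine, and being periodic it is constant. $\Box$

\section{Discussion and an open question}

\begin{enumerate}
\item The fields (\ref{def}) are the same as those of \cite{BM}. To see
this, fix $m<n$ and impose $\xi_k=0$ for $k\le m$ in (\ref{def}). By Lemma
\ref{L1} the infimum is then attained, at the segment of Jacobi field with
$\xi_m=0$ and $\xi_n=v$. Let $(\delta p_k,\xi_k)$ be the corresponding
tangent vectors. By (\ref{lin}),
\[
h_k(\xi_k,\xi_{k+1})=\la\delta p_{k+1},\xi_{k+1}\ra-\la\delta p_k,\xi_k\ra ,
\]
so the minimum is $\la\delta p_n,v\ra$. This is the quadratic form of the
subspace $(T_{n-1}\circ\dots\circ T_m)_*\cV(x_m)$. As $m\to-\infty$ the
minima decrease to $w_n(v)$, which is Green's limit.

\item The auxiliary Theorem 4 of \cite{BM} becomes a consequence of the
construction. Lemma \ref{L2} and (\ref{grad}) use only that $I$ is positive
definite along the one extremal considered. The matrix
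$A_n=W_n+\partial_{11}S_n$ is non-negative by Lemma \ref{L2}. By
(\ref{grad}), $A_nu=-b_nv$ is solvable for every $v$, so $A_n$ is onto and
hence positive definite. The second equation of (\ref{grad}) now reads
\[
A_{n+1}=a_{n+1}-b_n^TA_n^{-1}b_n .
\]
Consequently $J_0={\rm Id}$, $J_{n+1}=-b_n^{-1}A_nJ_n$ defines a
non-singular matrix solution of (\ref{jac}).

\item The proof of Theorem \ref{T3} is effective, because (\ref{bound}) uses
Lemma \ref{L1} only for the times $n-N$ and $n+N$. If $f_n\not\equiv0$,
then for every integer
\[
N\ge\frac{2\,(2+\max f_n)}{\int_{\T^d}f_n^2\,dq}
\]
the points $q_{n-N}$ and $q_{n+N}$ are conjugate on some extremal, whatever
the other potentials are. For a different quantitative form of Hopf
rigidity, which bounds the measure of the set of minimal orbits, see
\cite{B2}.

\item For $V_n=\varepsilon V$ with $V$ non-constant, the last bound has order
$\varepsilon^{-2}$. If all the other potentials vanish, then
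$I(\xi)=2/N+f_n(q_n)$ is negative on some extremal already for $N$ of order
$\varepsilon^{-1}$. Can a suitable choice of the other potentials postpone
conjugate points to times of order $\varepsilon^{-2}$?
\end{enumerate}

\end{document}
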